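\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\esssup}{ess\,sup}

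\begin{document}

\title[The Stein-log-Sobolev inequality for general targets]{The Stein-log-Sobolev inequality for general targets: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein-log-Sobolev inequality leads to exponential convergence of the continuous Stein variational gradient descent method. Carrillo, Skrzeczkowski and Warnett proved it on $\Rd$ for targets dominated by a Gaussian, using convolution kernels with quadratic Fourier decay and a particular weight. We treat general targets and weights. Under a one-sided curvature bound on the weight, the inequality is equivalent to a pointwise bound together with a two-weight Poincar\'e inequality. For $d\geq2$ the curvature bound cannot be dropped, even for uniformly log-concave targets, while for $d=1$ we give a criterion that does not need it. It follows that every target with a $C^1$ potential, however heavy its tails, admits a kernel for which the mean-field equation has exponentially convergent weak solutions. For isotropic Gaussians we find the best constant up to a universal factor. We also answer two questions from the work cited above: Fourier decay faster than quadratic is never admissible, and polynomial weights fail for Gaussian targets. Such weights can nevertheless control the square of the relative entropy, and we determine the exact range of exponents.
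\end{abstract}

\keywords{Stein variational gradient descent; Stein-log-Sobolev inequality; weighted Poincar\'e inequality; Witten Laplacian; heavy tails}
\subjclass{35Q62, 35B40, 26D10, 62-08}

\maketitle

\section{Introduction}

A basic task in computational statistics is to approximate a probability density
\[
\rho_\infty=\frac1Z e^{-V}\quad\text{on }\Rd,
\]
when the potential $V$ can be evaluated but the constant $Z$ cannot. Stein Variational Gradient Descent (SVGD) \cite{LW} does so with deterministic particles that interact through a positive definite kernel $K$. In continuous time and with infinitely many particles \cite{Liu,LLN}, their density solves
\begin{equation}\label{eq:SVGD}\tag{MF SVGD}
\partial_t\rho=\divv\Big(\rho(x)\int_{\Rd}K(x,y)\,\nabla h(y)\,\rho_\infty(y)\diff y\Big),\qquad h:=\frac{\rho}{\rho_\infty}.
\end{equation}
Along this flow the Kullback-Leibler divergence $\KL(\rho||\rho_\infty)=\int h\ln h\,\rho_\infty\diff x$ formally decreases at the rate
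\begin{equation}\label{eq:diss}
\DD^2(\rho||\rho_\infty)=\int_{\Rd}\int_{\Rd}\nabla h(x)\cdot K(x,y)\nabla h(y)\,\rho_\infty(x)\rho_\infty(y)\diff x\diff y .
\end{equation}
One therefore expects exponential convergence from the Stein-log-Sobolev inequality
\begin{equation}\label{eq:SLSI}\tag{SLSI}
\lambda\,\KL(\rho||\rho_\infty)\leq\DD^2(\rho||\rho_\infty),
\end{equation}
and algebraic convergence from its variant with an exponent $\alpha>1$,
\begin{equation}\label{eq:SLSIa}\tag{SLSI$_\alpha$}
\lambda\,\KL(\rho||\rho_\infty)^\alpha\leq\DD^2(\rho||\rho_\infty).
\end{equation}
We say that such an inequality \emph{holds} if it is true for some $\lambda>0$ and all probability densities $\rho$.

\smallskip

The inequality \eqref{eq:SLSI} was proposed by Duncan, N\"usken and Szpruch \cite{DNS}. They showed that it fails for differentiable kernels under a mild integrability assumption, see also \cite{Korba}. They also found that, in one dimension and for suitably convex potentials, the weighted Mat\'ern kernel $e^{V(x)/2}e^{-|x-y|}e^{V(y)/2}$ gives a spectral gap at equilibrium. The first proof of \eqref{eq:SLSI} is due to Carrillo, Skrzeczkowski and Warnett \cite[Theorem 1.1]{CSW}. It assumes that
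\begin{equation}\label{eq:CSW}
V\geq\mathcal C+V_0,\qquad V_0(x)=\tfrac12(x-\mu)\cdot\Sigma^{-1}(x-\mu),
\end{equation}
and it concerns kernels $a(x)k(x-y)a(y)$ with $a=e^{V-V_0/2}$ and $\hat k$ comparable to $(1+|\xi|^2)^{-1}$. The argument takes place in Fourier variables, where it is essential that $\nabla V_0$ is affine. That paper asks for sharper conditions, leaves open an intermediate range of regularity of $k$, and conjectures that polynomial weights always fail.

\smallskip

The same authors later used their inequality, still under \eqref{eq:CSW}, to study concentrating kernels \cite{CSW2}. On the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} proved global exponential convergence for the Coulomb kernel and local algebraic convergence for smoother Riesz kernels. Another line of work builds the kernel from the spectral decomposition of the Langevin generator \cite{Chewi,TdH}. For weighted convolution kernels on $\Rd$, we know of no proof of \eqref{eq:SLSI} beyond the setting \eqref{eq:CSW}.

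\smallskip

Here we remove all assumptions on the tails of the target, and we replace \eqref{eq:CSW} by conditions that are both necessary and sufficient.

\subsection{Main results}

Throughout, $V\in L^\infty_\loc(\Rd)$ and $Z=\int e^{-V}\diff x<\infty$. Given any $W\in C^2(\Rd)$, we consider
\begin{equation}\label{eq:ansatz}
K(x,y)=a(x)\,k(x-y)\,a(y),\qquad a:=e^{V-\frac W2},\qquad w:=a\rho_\infty=\frac1Ze^{-\frac W2}.
\end{equation}
The choice $W=V_0$ is that of \cite{CSW}, and $W=V$ is that of \cite{DNS}. We do not require $e^{-W}$ to be integrable. Unless stated otherwise, $k$ is real and even, and
\begin{equation}\label{eq:K}\tag{K}
\frac{c_0}{m^2+|\xi|^2}\leq\hat k(\xi)\leq\frac{c_1}{m^2+|\xi|^2}
\end{equation}
for some $c_0,c_1,m>0$. The model case $c_0=c_1=1$ is the Bessel kernel, that is, the fundamental solution of $m^2-\Delta$. For every probability density $\rho=h\rho_\infty$ the expression
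\[
T[\rho]:=w\nabla h=\nabla(a\rho)+\tfrac12\,a\rho\,\nabla W
\]
is a distribution. Following \cite{CSW}, we interpret \eqref{eq:diss} as
\begin{equation}\label{eq:dissk}
\DD^2(\rho||\rho_\infty)=\big\langle T[\rho],k\ast T[\rho]\big\rangle_{H^{-1},H^1}\quad\text{if }T[\rho]\in H^{-1}(\Rd),
\end{equation}
and we set $\DD^2(\rho||\rho_\infty)=+\infty$ otherwise. Let $\lambda_*\geq0$ be the best constant in \eqref{eq:SLSI}.

\smallskip

Write $\Var$ for the variance under $\rho_\infty$. Our criterion involves two numbers in $(0,\infty]$. The first is
\[
\cA:=\esssup_{\Rd}\frac{\rho_\infty}{w^2}=\esssup_{\Rd}\frac1{a^2\rho_\infty}.
\]
The second is the best constant $\cP$ in the two-weight Poincar\'e inequality
\begin{equation}\label{eq:P}
\Var(f)\leq\cP\int_{\Rd}|\nabla f|^2\,w^2\diff x\qquad\forall f\in H^1_\loc(\Rd).
\end{equation}
For $d=1$ we also let $\cP_1$ be the best constant in \eqref{eq:P} when $w^2$ is replaced by $w^2/(m^2+\frac14|W'|^2)$. Finally, we say that $W$ satisfies the curvature condition if, for some $M\geq0$,
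\begin{equation}\label{eq:C}\tag{C}
\cQ_W:=\nabla^2W+\Big(\frac14|\nabla W|^2-\frac12\Delta W\Big)\Id\geq-M\Id\quad\text{on }\Rd .
\end{equation}
This condition does not involve the target. It holds with $M=dL/2$ if $\nabla W$ is $L$-Lipschitz. It also holds whenever $|\nabla^2W|=o(|\nabla W|^2)$ at infinity.

\begin{thm}[characterization of \eqref{eq:SLSI}]\label{thm:main}
Let $K$ be given by \eqref{eq:ansatz} and \eqref{eq:K}.
\begin{enumerate}[label=(\roman*)]
\item For every $W$ we have
\[
\frac1{\lambda_*}\geq\frac1{c_1}\max\Big\{\cA,\frac{m^2}2\cP\Big\}.
\]
\item If $W$ satisfies \eqref{eq:C}, then
\[
\frac1{\lambda_*}\leq\frac{\cA+(m^2+M)\,\cP}{c_0}.
\]
Hence, under \eqref{eq:C}, the inequality \eqref{eq:SLSI} holds if and only if $\cA$ and $\cP$ are finite.
\item If $d=1$, then for every $W$
\[
\frac{\cA+\cP_1}{7c_1}\leq\frac1{\lambda_*}\leq\frac{2(\cA+\cP_1)}{c_0}.
\]
\end{enumerate}
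\end{thm}

Below we use the notation $\jx=(1+|x|^2)^{1/2}$.

\begin{cor}[admissible targets and weights]\label{cor:targets}
Let $k$ satisfy \eqref{eq:K}.
\begin{enumerate}[label=(\alph*)]
\item If $V\in C^2(\Rd)$ satisfies \eqref{eq:C}, then \eqref{eq:SLSI} holds with $a=e^{V/2}$ if and only if $\rho_\infty$ satisfies the usual Poincar\'e inequality.
\item Let $V=\jx^p$ with $p>0$, or let $V=(d+\nu)\ln\jx$ with $\nu>0$ and put $p=0$. Then \eqref{eq:SLSI} holds with $a=\jx^se^{V/2}$ if and only if $s\geq\max\{0,1-p\}$.
\item For every $V\in L^\infty_\loc(\Rd)$ with $Z<\infty$ there is a radial $W$ for which \eqref{eq:SLSI} holds.
\end{enumerate}
\end{cor}

In the setting \eqref{eq:CSW} our method also identifies how $\lambda_*$ depends on the dimension.

\begin{thm}[the constant for uniformly convex $W$]\label{thm:const}
Assume \eqref{eq:K}, $\nabla^2W\geq\kappa\Id$ with $\kappa>0$, $\Delta W\leq\Lambda$ and $V\geq\mathcal C+W$. Put $\theta:=\kappa/(\kappa+m^2+\Lambda/4)$. Then every probability density satisfies
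\begin{equation}\label{eq:L2}
c_0\,\theta\,\inf_{\tau\in\R}\int_{\Rd}\big|\rho\,e^{V-\frac W2}-\tau e^{-\frac W2}\big|^2\diff x\leq\DD^2(\rho||\rho_\infty),
\end{equation}
and $\lambda_*\geq c_0\theta e^{\mathcal C}/Z$. If $V=W=\frac\kappa2|x|^2$, $d\geq2$ and $k$ is the Bessel kernel, then
\begin{equation}\label{eq:sharp}
\frac12\Big(\frac{m^2}\kappa+\frac{d-2}4\Big)\leq\frac1{Z\lambda_*}\leq\frac{m^2}\kappa+\frac{d+4}4 .
\end{equation}
\end{thm}

\begin{rem}
Let us relate these statements to earlier work.
\begin{itemize}
\item Taking $W=V_0$, $\kappa=\|\Sigma\|^{-1}$ and $\Lambda=\operatorname{tr}\Sigma^{-1}$ gives the Stein-log-Sobolev inequality of \cite{CSW}, with no a priori regularity of $\rho$.
\item In \eqref{eq:sharp}, $Z\lambda_*$ is the best constant for the weight $\rho_\infty^{-1/2}$. Together with Theorem \ref{thm:main}(i), Theorem \ref{thm:const} shows that it is of order $(d+m^2/\kappa)^{-1}$, up to universal factors, for all $d\geq1$. We do not claim that $\theta$ is sharp for strongly anisotropic $\Sigma$.
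\item Bounds on a function by a negative norm of its gradient are known as Ne\v cas or Poincar\'e-Lions inequalities. Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot \cite{CDHMM} proved one using the Witten Laplacian, for a single probability measure with a spectral gap and a two-sided bound on the Hessian of its potential. For such measures, the sufficiency in Corollary \ref{cor:targets}(a) is close to their estimate. On bounded domains, a related link with weighted Poincar\'e inequalities appears in \cite{DMRT}.
\end{itemize}
\end{rem}

The next result turns the inequalities into rates. It extends \cite[Theorem 1.3]{CSW} to general targets and weights.

\begin{thm}[weak solutions and their decay]\label{thm:flow}
Let $V\in C^1(\Rd)$, let $K$ be given by \eqref{eq:ansatz} and \eqref{eq:K}, and let $\KL(\rho_0||\rho_\infty)<\infty$. There is a curve of probability densities $(\rho_t)_{t\geq0}$ starting at $\rho_0$, weakly continuous in $L^1(\Rd)$ and belonging to $L^2_\loc([0,\infty)\times\Rd)$, such that for all $t\geq0$ and $\psi\in C_c^\infty(\Rd)$
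\begin{gather}
\int_{\Rd}\psi\,(\rho_t-\rho_0)\diff x=-\int_0^t\int_{\Rd}a\rho_s\nabla\psi\cdot k\ast T[\rho_s]\diff x\diff s,\label{eq:weak}\\
\KL(\rho_t||\rho_\infty)+\int_0^t\DD^2(\rho_s||\rho_\infty)\diff s\leq\KL(\rho_0||\rho_\infty).\label{eq:edi}
\end{gather}
If \eqref{eq:SLSIa} holds with some $\alpha\geq1$, the curve can be chosen so that $\KL(\rho_t||\rho_\infty)\leq y(t)$ for all $t\geq0$, where $y'=-\lambda y^\alpha$ and $y(0)=\KL(\rho_0||\rho_\infty)$. In particular, \eqref{eq:SLSI} gives
\[
\KL(\rho_t||\rho_\infty)\leq e^{-\lambda t}\,\KL(\rho_0||\rho_\infty).
\]
\end{thm}

We now ask whether the hypotheses can be relaxed. The counterexamples below only use ratios $h$ that are smooth and constant outside a compact set. For these, the dissipation is given by \eqref{eq:diss} or by its Fourier form, whether or not \eqref{eq:K} holds.

\begin{thm}[obstructions]\label{thm:fail}
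Let $\alpha\geq1$. In each of the following situations \eqref{eq:SLSIa} does not hold.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} The kernel is \eqref{eq:ansatz}, with arbitrary $V$ and $W$, and $\hat k$ is a nonnegative measure such that
\[
\sup_{\xi\in\Rd}\hat k(\xi+B_1)<\infty,\qquad\liminf_{R\to\infty}R^{2-d}\,\hat k\big(\{R\leq|\xi|\leq4R\}\big)=0 .
\]
\item\label{N2} We have $d\geq2$, and $K$ is any continuous positive semidefinite kernel on $\Rd\times\Rd$.
\item\label{N3} We have $V\in C^1(\Rd)$ and $|\nabla V|\leq C_\varepsilon(1+e^{\varepsilon V})$ for every $\varepsilon>0$. The kernel is $a(x)k(x-y)a(y)$, where either $k\in L^r(\Rd)$ for some $r\in[1,\infty]$ or $\hat k\in L^\infty(\Rd)$, and $a$ is a measurable function with
\[
|a|\leq C(1+e^{\vartheta V}),\qquad0\leq\vartheta<1-\frac\alpha2 .
\]
\item\label{N4} We have $d\geq2$, $\alpha=1$, the kernel is given by \eqref{eq:ansatz} and \eqref{eq:K}, and
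\begin{equation}\label{eq:valley}
V(x)=W(x)=\frac{|x|^2}2+\ln\sum_{j\geq1}e^{2t_jx_1-t_j^2}\cosh\big(t_j^{3/2}x_2\big),\qquad t_j:=4^j.
\end{equation}
This potential is smooth and satisfies $\nabla^2V\geq\Id$.
\end{enumerate}
\end{thm}

These four cases have the following consequences.
\begin{itemize}
\item Case \ref{N1} closes the regularity gap in \cite[Theorem 1.4 (F1)]{CSW}. It applies if $\hat k\leq C(1+|\xi|^2)^{-r}$ with any $r>1$, whereas $r>1+\frac d2$ was needed there. It also applies to every positive definite $k$ that is continuous ($d\geq2$) or $C^1$ ($d=1$). Among bounded, radial and nonincreasing $\hat k$, it shows that the lower bound in \eqref{eq:K} is necessary. The same loss of derivatives on the torus is observed in \cite{CCCF}.
\item By \ref{N2}, the discontinuity of the admissible kernels in dimension $d\geq2$ is not caused by the ansatz \eqref{eq:ansatz}. Unlike \cite{DNS,Korba}, we assume neither differentiability nor integrability.
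\item Suppose that $V/\ln|x|\to\infty$ and that $\nabla V$ grows at most polynomially. Then \ref{N3} excludes all polynomially bounded weights for every $\alpha<2$. This proves the conjecture of \cite{CSW} for these targets and exponents, and in particular for \eqref{eq:SLSI}.
\item In \ref{N4} both $\cA$ and $\cP$ are finite. Thus the equivalence in Theorem \ref{thm:main}(ii) is false without \eqref{eq:C}.
\end{itemize}

For $\alpha\geq2$, on the other hand, the conjecture on polynomial weights is false.

\begin{thm}[polynomial weights]\label{thm:poly}
Let $V=\frac12|x|^2$, $a=\jx^\beta$ with $\beta\geq0$, and $\alpha\geq1$. Let $k$ satisfy \eqref{eq:K}. Then \eqref{eq:SLSIa} holds if and only if
\[
\alpha\geq2,\qquad\beta>1+\frac d2,\qquad\beta\geq\alpha-1+\frac d2 .
\]
\end{thm}

With Theorem \ref{thm:flow}, this gives the global rate $\KL(\rho_t||\rho_\infty)\leq1/(\lambda t)$ for every $\beta>1+\frac d2$. We point out that \cite[Theorem 1.4 (F2)]{CSW} states failure for $k\in L^r$ and $\beta<(2-\frac1{2r})d+1$, while the argument in \cite[Section 5.2]{CSW} covers $\beta<1+\frac d{2r}$. The Bessel kernel is integrable, so for $r=1$ and $\alpha=2$ the second threshold is the correct one.

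\smallskip

Two questions are not resolved here. For $d\geq2$ we have no criterion for weights that violate \eqref{eq:C}, and we do not prove uniqueness of weak solutions.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and compares entropy with variance. Theorem \ref{thm:main}, Corollary \ref{cor:targets} and Theorem \ref{thm:const} are proved in Section \ref{sec:main}, and Theorem \ref{thm:flow} in Section \ref{sec:flow}. Section \ref{sec:fail} is devoted to Theorems \ref{thm:fail} and \ref{thm:poly}. Appendix \ref{app} contains a weighted Poincar\'e inequality needed for the examples.

\section{Preliminaries and Notation}\label{sec:prelim}

\step{Cutoffs.} The ball of radius $R$ about the origin is $B_R$. We fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and we put $\chi_R:=\chi(\cdot/R)$. We also fix $\varphi\in C_c^\infty(B_1)$ with $0\leq\varphi\leq\frac12$ and $\varphi=\frac12$ on $B_{1/2}$. Integrals without a domain are taken over $\Rd$.

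\step{Fourier transform and norms.} We use $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\diff x$, and $\|\cdot\|$ is the $L^2(\Rd)$ norm. For scalar or vector-valued arguments we set $\|u\|_{H^1}^2:=\|\nabla u\|^2+m^2\|u\|^2$ and
\[
\|T\|_{H^{-1}}^2:=\frac1{(2\pi)^d}\int\frac{|\hat T|^2}{m^2+|\xi|^2}\diff\xi,\qquad\|T\|_k^2:=\frac1{(2\pi)^d}\int|\hat T|^2\,\hat k\diff\xi .
\]
The $H^1$ and $H^{-1}$ norms are dual to each other. Under \eqref{eq:K}, convolution with $k$ is bounded from $H^{-1}$ to $H^1$, and
\begin{equation}\label{eq:equiv}
c_0\|T[\rho]\|_{H^{-1}}^2\leq\DD^2(\rho||\rho_\infty)=\|T[\rho]\|_k^2\leq c_1\|T[\rho]\|_{H^{-1}}^2 .
\end{equation}
For a function $G_0$ and a vector field $G_1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:G01}
\|\nabla G_0+G_1\|_{H^{-1}}^2\leq\|G_0\|^2+m^{-2}\|G_1\|^2 .
\end{equation}
We will also need the dual Sobolev embedding
\begin{equation}\label{eq:sob}
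\|F\|_{H^{-1}}\leq C\|F\|_{L^p}\qquad\text{for }0\leq\tfrac1p-\tfrac12<\min\{\tfrac1d,\tfrac12\}.
\end{equation}

\step{Twisted derivatives.} Let $b:=\frac12\nabla W\in C^1$, $D_j:=\partial_j+b_j$ and $D_j^*:=-\partial_j+b_j$. Then $D_j(wf)=w\,\partial_jf$ and
\begin{equation}\label{eq:comm}
D_iD_j=D_jD_i,\qquad D_i^*D_j^*=D_j^*D_i^*,\qquad D_jD_i^*-D_i^*D_j=\partial_i\partial_jW .
\end{equation}
By duality these identities hold on $L^1_\loc$, in the sense of distributions.

\step{Entropy and variance.} For measurable $f$ we have
\[
\Var(f)=\inf_{\tau\in\R}\int|f-\tau|^2\rho_\infty\diff x=\frac12\iint|f(x)-f(y)|^2\rho_\infty(x)\rho_\infty(y)\diff x\diff y\in[0,\infty].
\]
Hence $\sqrt{\Var}$ is subadditive and lower semicontinuous under pointwise convergence. If $f$ is bounded and vanishes outside $E$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:bump}
\Var(f)\geq(1-\rho_\infty(E))\int f^2\rho_\infty\diff x .
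\end{equation}
The following standard comparisons also appear in \cite{DNS,CSW,CCCF}.

\begin{lem}\label{lem:var}
Every probability density $\rho=h\rho_\infty$ satisfies $\KL(\rho||\rho_\infty)\leq\Var(h)$. If $|f|\leq\frac12$, then $\rho^f:=(1+f-\int f\rho_\infty\diff x)\rho_\infty$ is a probability density with
\begin{equation}\label{eq:quarter}
\KL(\rho^f||\rho_\infty)\geq\tfrac14\Var(f).
\end{equation}
Finally, every bounded $f$ with $w\nabla f\in H^{-1}$ satisfies
\begin{equation}\label{eq:lin}
\tfrac12\lambda_*\Var(f)\leq\|w\nabla f\|_k^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\KL(\rho||\rho_\infty)=\int\Phi(h)\rho_\infty\diff x$ with $\Phi(r)=r\ln r-r+1$. The first two claims follow from $\Phi(r)\leq(r-1)^2$ on $[0,\infty)$ and $\Phi(r)\geq\frac14(r-1)^2$ on $[0,2]$. For the third, apply \eqref{eq:SLSI} to $\rho^{\varepsilon f}$, divide by $\varepsilon^2$ and let $\varepsilon\to0$, using $\Phi''(1)=1$.
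\end{proof}

\section{Characterization of the Stein-log-Sobolev Inequality}\label{sec:main}

We first describe the idea. The norm $\|w\nabla h\|_{H^{-1}}$ should behave like $\|wh\|$ when $h$ oscillates quickly, and like $m^{-1}\|w\nabla h\|$ when $h$ varies slowly. The constants $\cA$ and $\cP$ correspond to these two regimes, and testing each regime separately gives their necessity (Section \ref{sec:nec}). For sufficiency we look for a splitting
\[
h=h_0+h_1,\qquad\|wh_0\|+\|w\nabla h_1\|\leq C\|w\nabla h\|_{H^{-1}} .
\]
In one dimension a variant of it can be written down by hand (Section \ref{sec:1d}). In general we obtain it from a resolvent equation for the Witten Laplacian on vector fields, whose potential is the matrix $\cQ_W$ (Section \ref{sec:split}). Working with vector fields means that we never need to know how $h$ behaves at infinity.

\subsection{Proof of Theorem \ref{thm:main}(i)}\label{sec:nec}
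We may assume $\lambda_*>0$.

\step{The bound on $\cP$.} Let $f\in H^1_\loc$ be bounded. By \eqref{eq:lin}, \eqref{eq:K} and \eqref{eq:G01},
\[
\lambda_*\Var(f)\leq2c_1m^{-2}\|w\nabla f\|^2 .
\]
Truncation and lower semicontinuity remove the boundedness assumption. Hence $\frac{m^2}2\cP\leq c_1/\lambda_*$.

\step{The bound on $\cA$.} Let $x_0$ be a Lebesgue point of $\rho_\infty$, and put $E=x_0+B_r$ and $\delta=\rho_\infty(E)$. The density $\rho=(1-\delta)^{-1}(1-\one_E)\rho_\infty$ satisfies
\[
\KL(\rho||\rho_\infty)=-\ln(1-\delta)\geq\delta,\qquad(1-\delta)\,T[\rho]=-\nabla(w\one_E)-bw\one_E .
\]
By \eqref{eq:sob} with some $p<2$, we have $\|bw\one_E\|_{H^{-1}}=o(|E|^{1/2})$ as $r\to0$. Therefore \eqref{eq:SLSI} and \eqref{eq:G01} give
\[
\lambda_*\delta\,(1-\delta)^2\leq c_1\big(\|w\one_E\|+o(|E|^{1/2})\big)^2 .
\]
Dividing by $|E|$ and letting $r\to0$, we get $\lambda_*\rho_\infty(x_0)\leq c_1w(x_0)^2$. Thus $\cA\leq c_1/\lambda_*$. \qed

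\subsection{Proof of Theorem \ref{thm:main}(iii): one space dimension}\label{sec:1d}\

\step{Sufficiency.} Assume $\cA+\cP_1<\infty$ and let $T=wh'\in H^{-1}(\R)$. Put $u=(m^2-\partial_x^2)^{-1}T$, $G_0=-u'$ and $G_1=m^2u$. Then $T=G_0'+G_1$, with equality in \eqref{eq:G01}. Let $h_0=G_0/w$ and $h_1=h-h_0$. Since $wh_0'=G_0'+bG_0$, we have $wh_1'=G_1-bG_0$. So $h_1\in H^1_\loc$ and
\[
\frac{w^2|h_1'|^2}{m^2+b^2}\leq G_0^2+m^{-2}G_1^2 .
\]
It follows that $\Var(h_0)\leq\cA\|T\|_{H^{-1}}^2$ and $\Var(h_1)\leq\cP_1\|T\|_{H^{-1}}^2$. Lemma \ref{lem:var} and \eqref{eq:equiv} give the upper bound on $1/\lambda_*$.

\step{Necessity.} Assume $\lambda_*>0$, and suppose first that $f'$ is bounded and compactly supported. Define
\[
F=\frac{wf'}{m^2+b^2},\qquad G_0=-bF,\qquad G_1=m^2F,
\]
and
\[
N^2:=\|G_0\|^2+m^{-2}\|G_1\|^2=\int_\R\frac{w^2|f'|^2}{m^2+b^2}\diff x .
\]
The function $\tilde f=f+G_0/w$ is bounded and satisfies $w\tilde f'=G_0'+G_1$. By \eqref{eq:lin} and \eqref{eq:G01}, $\Var(\tilde f)\leq2c_1N^2/\lambda_*$. By part (i), $\Var(G_0/w)\leq\cA N^2\leq c_1N^2/\lambda_*$. Hence
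\[
\Var(f)\leq(1+\sqrt2)^2c_1N^2/\lambda_*\leq6c_1N^2/\lambda_* .
\]
A general $f\in H^1_\loc(\R)$ is the pointwise limit of $f(0)+\int_0^xf'(y)\one_{\{|y|+|f'(y)|\leq n\}}\diff y$. Thus $\cP_1\leq6c_1/\lambda_*$, and adding $\cA\leq c_1/\lambda_*$ finishes the proof. \qed

\subsection{The splitting lemma}\label{sec:split}
For a vector field $u$ we write
\[
D^*u:=\sum_jD_j^*u_j,\qquad\Omega_{ij}(u):=D_iu_j-D_ju_i,\qquad\cE(u):=\|D^*u\|^2+\sum_{i<j}\|\Omega_{ij}(u)\|^2 .
\]
Thus $\cE$ is the quadratic form of the Witten Laplacian on one-forms, see \cite{HS}. It satisfies the classical identity
\begin{equation}\label{eq:weitz}
\cE(u)=\|\nabla u\|^2+\int u\cdot\cQ_Wu\diff x\qquad\forall u\in C_c^\infty(\Rd;\Rd).
\end{equation}
Indeed, \eqref{eq:comm} gives $\|D^*u\|^2=\sum_{i,j}\int D_iu_j\,D_ju_i\diff x+\int u\cdot\nabla^2W\,u\diff x$. Therefore $\cE(u)=\sum_{i,j}\|D_iu_j\|^2+\int u\cdot\nabla^2W\,u\diff x$, and an integration by parts turns the sum into $\|\nabla u\|^2+\int(|b|^2-\divv b)|u|^2\diff x$.

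\begin{lem}[splitting]\label{lem:split}
Suppose that $c,\theta>0$ satisfy
\begin{equation}\label{eq:form}
\cE(u)+c\|u\|^2\geq\theta\|u\|_{H^1}^2\qquad\forall u\in C_c^\infty(\Rd;\Rd).
\end{equation}
Let $h\in L^1_\loc(\Rd)$ be such that $T:=w\nabla h\in H^{-1}(\Rd)$. Then $h=h_0+h_1$ with $h_1\in H^1_\loc(\Rd)$ and
\begin{equation}\label{eq:split}
\|wh_0\|^2+\frac1c\|w\nabla h_1\|^2\leq\frac1\theta\|T\|_{H^{-1}}^2 .
\end{equation}
\end{lem}

\begin{proof}
The proof has four steps.

\step{The resolvent equation.} The fields $u\in L^2$ with $D^*u\in L^2$ and all $\Omega_{ij}(u)\in L^2$ form a Hilbert space with squared norm $\cE(u)+c\|u\|^2$. Let $X$ be the closure of $C_c^\infty$ in this space. By \eqref{eq:form}, $X\subset H^1$, and $T$ is a functional on $X$ of norm at most $\theta^{-1/2}\|T\|_{H^{-1}}$. Its Riesz representative $u\in X$ satisfies
\begin{equation}\label{eq:riesz}
\cE(u)+c\|u\|^2\leq\theta^{-1}\|T\|_{H^{-1}}^2 .
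\end{equation}
Writing $\Omega_{ij}=\Omega_{ij}(u)$, we have in the sense of distributions
\begin{equation}\label{eq:res}
D_j(wh)=T_j=D_j(D^*u)+S_j+c\,u_j,\qquad S_j:=\sum_iD_i^*\Omega_{ij}.
\end{equation}
We will show that $S=0$.

\step{Regularity of $S$.} By \eqref{eq:res}, $S_j=D_j(wh-D^*u)-cu_j$. Together with \eqref{eq:comm} and the antisymmetry of $\Omega$, the two expressions for $S$ give
\begin{equation}\label{eq:divcurl}
D_iS_j-D_jS_i=-c\,\Omega_{ij},\qquad\sum_jD_j^*S_j=0 .
\end{equation}
Equivalently, $\partial_iS_j-\partial_jS_i=b_jS_i-b_iS_j-c\,\Omega_{ij}$ and $\divv S=b\cdot S$. Hence
\[
\Delta S_j=\partial_j(b\cdot S)+\sum_i\partial_i\big(b_jS_i-b_iS_j-c\,\Omega_{ij}\big).
\]
We know that $S\in H^{-1}_\loc$, $\Omega\in L^2$ and $b\in C^1$. So the right-hand side lies in $H^{-2}_\loc$, and interior regularity for the Laplacian yields $S\in L^2_\loc$. Repeating the argument once gives $S\in H^1_\loc$.

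\step{Vanishing of $S$.} We use a cutoff argument in the manner of Gaffney \cite{Gaffney}. Let $\zeta=\chi_R$. Since $\zeta^2S_j$ is a compactly supported $H^1$ function, the first identity in \eqref{eq:divcurl} gives
\begin{align*}
c\sum_{i<j}\|\zeta\,\Omega_{ij}\|^2&=-\sum_{i,j}\int\Omega_{ij}\,\zeta^2D_iS_j\diff x\\
&=-\sum_{i,j}\int\Omega_{ij}\,D_i(\zeta^2S_j)\diff x+2\sum_{i,j}\int\Omega_{ij}\,\partial_i\zeta\;\zeta S_j\diff x\\
&=-\|\zeta S\|^2+2\sum_{i,j}\int\Omega_{ij}\,\partial_i\zeta\;\zeta S_j\diff x\leq\|\nabla\zeta\|_{L^\infty}^2\sum_{i,j}\|\Omega_{ij}\|^2 .
\end{align*}
Letting $R\to\infty$, we obtain $\Omega=0$ and so $S=0$.

\step{Conclusion.} Put $h_0=D^*u/w$ and $h_1=h-h_0$. By \eqref{eq:res}, $w\nabla h_1=cu\in L^2$, so $h_1\in H^1_\loc$. The left-hand side of \eqref{eq:split} equals $\|D^*u\|^2+c\|u\|^2$, which is bounded by \eqref{eq:riesz}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}(ii) and Theorem \ref{thm:const}}

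\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume that $\cA$, $\cP$ and $\DD^2(\rho||\rho_\infty)$ are finite. By \eqref{eq:C} and \eqref{eq:weitz}, the bound \eqref{eq:form} holds with $\theta=1$ and $c=m^2+M$. Lemma \ref{lem:split} and the Cauchy-Schwarz inequality give
\[
\sqrt{\Var(h)}\leq\sqrt{\cA}\,\|wh_0\|+\sqrt{\cP}\,\|w\nabla h_1\|\leq\sqrt{\cA+c\,\cP}\;\|T[\rho]\|_{H^{-1}} .
\]
The claim follows from Lemma \ref{lem:var} and \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
We bound $\lambda_*$ first from below and then from above.

\step{The lower bound.} Let $s=\sqrt{1-\theta}$ and $u\in C_c^\infty(\Rd;\Rd)$. Expanding the square, we find
\[
0\leq\sum_j\|s\nabla u_j+bu_j\|^2=(1-\theta)\|\nabla u\|^2+\int\big(|b|^2-s\divv b\big)|u|^2\diff x .
\]
We subtract this from \eqref{eq:weitz} and use $\divv b\leq\Lambda/2$ to get
\[
\cE(u)\geq\theta\|\nabla u\|^2+\Big(\kappa-(1-s)\frac\Lambda2\Big)\|u\|^2 .
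\]
Since $1+s\geq2s^2$, we have $1-s=\frac\theta{1+s}\leq\frac\theta{2(1-\theta)}$. Hence
\[
(1-s)\frac\Lambda2+\theta m^2\leq\frac\theta{1-\theta}\Big(\frac\Lambda4+m^2\Big)=\kappa,
\]
and \eqref{eq:form} holds for every $c>0$. By the Brascamp-Lieb inequality \cite{BL}, the bound $\nabla^2W\geq\kappa\Id$ implies $\inf_\tau\|w(f-\tau)\|^2\leq\kappa^{-1}\|w\nabla f\|^2$ for $f\in H^1_\loc$. Applying this to $h_1$ from Lemma \ref{lem:split} gives
\[
\inf_\tau\|w(h-\tau)\|^2\leq\frac{1+c/\kappa}\theta\,\|T[\rho]\|_{H^{-1}}^2 .
\]
As $wh=\rho e^{V-W/2}$, letting $c\to0$ proves \eqref{eq:L2}. Moreover $\rho_\infty\leq Ze^{-\mathcal C}w^2$, so Lemma \ref{lem:var} gives $\lambda_*\geq c_0\theta e^{\mathcal C}/Z$. With $\Lambda=\kappa d$ this is the right inequality in \eqref{eq:sharp}.

\step{The upper bound.} Let $V=W=\frac\kappa2|x|^2$ and let $G$ be a standard Gaussian vector in $\Rd$. Then $Z(2\pi)^{-d}|\hat w|^2$ is the density of $\frac{\sqrt\kappa}2G$. Applying \eqref{eq:lin} to truncations of $f=x_1$, we get
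\[
\frac{\lambda_*}{2\kappa}\leq\|w\|_k^2=\frac4{Z\kappa}\,\E\,q(G),\qquad q(z):=\frac1{4m^2/\kappa+|z|^2}.
\]
Gaussian integration by parts yields
\[
\E\big[|G|^2q(G)\big]=\E\big[d\,q(G)-2|G|^2q(G)^2\big]\geq(d-2)\,\E\,q(G).
\]
Thus $(4m^2/\kappa+d-2)\,\E\,q(G)\leq1$, and the left inequality in \eqref{eq:sharp} follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:targets}}\

\step{Part (a).} Here $w^2=\rho_\infty/Z$. So $\cA=Z$, and $\cP/Z$ is the Poincar\'e constant of $\rho_\infty$.

\step{Part (b).} Here $W=V-2s\ln\jx$. Its Hessian is bounded if $p\leq2$ and is $o(|\nabla W|^2)$ if $p>2$, so \eqref{eq:C} holds. Since $w^2=\jx^{2s}\rho_\infty/Z$, the constant $\cA$ is finite exactly when $s\geq0$. Lemma \ref{lem:hardy} shows that $\cP<\infty$ if $s\geq1-p$.

Conversely, let $p<1$ and $\cP<\infty$. For large $|x_0|$ put $r=\frac12|x_0|^{1-p}$. The oscillation of $V$ on $x_0+B_r$ is bounded independently of $x_0$. Testing \eqref{eq:P} with $\varphi((x-x_0)/r)$ and using \eqref{eq:bump} gives $r^2\leq C|x_0|^{2s}$. Hence $s\geq1-p$.

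\step{Part (c): construction of $W$.} Choose a continuous nondecreasing function $g$ on $[1,\infty)$ with $g(r)\geq r$ and $g(r)\geq\|V\|_{L^\infty(B_{r+\sqrt d})}$. Define
\[
\ell(r)=\frac12\int_r^\infty\frac{e^{-t}}{g(t+1)}\diff t,\qquad\psi(r)=\int_0^r\frac{\diff t}{\ell(t)},\qquad\phi(x)=\psi(\jx),\qquad W=-2\phi .
\]
We have $\ell(r)\leq1/g(r+1)$ and $-\frac12\leq\ell'<0$. Therefore $\psi(r)\geq1/\ell(r-1)\geq g(r)$ for $r\geq1$, and $0\leq\psi''\leq\frac12(\psi')^2$. In particular $\phi$ is convex, and for $|x|\geq1$ the largest eigenvalue $\sigma$ of $\nabla^2\phi$ satisfies
\[
\sigma\leq\tfrac12|\nabla\phi|^2+\frac{\psi'(\jx)}{\jx}\leq\tfrac12|\nabla\phi|^2+|\nabla\phi| .
\]
Since $\Delta\phi\geq\sigma$, for $|x|\geq1$ we obtain
\[
\cQ_W=\big(|\nabla\phi|^2+\Delta\phi\big)\Id-2\nabla^2\phi\geq\big(|\nabla\phi|^2-\sigma\big)\Id\geq-\tfrac12\Id .
\]
On $B_1$ the matrix $\cQ_W$ is bounded by continuity. So \eqref{eq:C} holds.

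\step{Part (c): finiteness of $\cA$ and $\cP$.} Tile $\Rd$ by unit cubes $I$. By construction, $\esssup_I\rho_\infty\leq Z\inf_Iw^2$ for each cube, and $1/w\in L^2(\Rd)$. In particular $\cA\leq Z$.

Let $f\in H^1_\loc$ and let $f_I$ be its Lebesgue mean on $I$. If $I$ and $I'$ share a face, then $|f_I-f_{I'}|\leq\|\nabla f\|_{L^1(I\cup I')}$. Join $I$ to a fixed cube $I_0$ by a chain of distinct adjacent cubes. Summing along the chain gives
\[
|f_I-f_{I_0}|\leq2\|\nabla f\|_{L^1}\leq2\|1/w\|\,\|w\nabla f\| .
\]
The Poincar\'e inequality on each cube, whose constant is less than one, now yields
\[
\Var(f)\leq2\sum_I\int_I|f-f_I|^2\rho_\infty\diff x+2\sup_I|f_I-f_{I_0}|^2\leq\big(2Z+8\|1/w\|^2\big)\|w\nabla f\|^2 .
\]
Theorem \ref{thm:main}(ii) completes the proof. \qed

\section{Weak Solutions and their Rate of Convergence}\label{sec:flow}

This section proves Theorem \ref{thm:flow}. We abbreviate $H(\rho):=\KL(\rho||\rho_\infty)$. Recall that $H$ is lower semicontinuous, and has compact sublevel sets, for the weak topology of $L^1(\Rd)$.

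We regularize the kernel symmetrically, so that the dissipation identity is preserved. As in \cite{CSW}, we pass to the limit by pairing strong $H^{-1}$ convergence with weak $H^1$ convergence. As in \cite{CSW2}, we use a local estimate in which the drift is a lower order term. The limiting inequality \eqref{eq:edi} starts only from time zero, which is not enough for a Gr\"onwall argument. We therefore obtain the rate by restarting solutions at suitable times.

\smallskip

For $n\in\N$ let $\omega_n\geq0$ be a smooth even mollifier supported in $B_{1/n}$. Put $\omega_\infty=\delta_0$, $\chi_\infty=1$ and
\[
T_n[\rho]:=\omega_n\ast(\chi_nT[\rho]),\qquad n\in\N\cup\{\infty\}.
\]
Let $\cS_n(\rho_0)$ be the set of weakly $L^1$-continuous curves of probability densities that start at $\rho_0$ and satisfy, for all $t\geq0$ and $\psi\in C_c^\infty(\Rd)$,
\begin{gather}
H(\rho_t)+\int_0^t\|T_n[\rho_s]\|_k^2\diff s\leq H(\rho_0),\label{eq:edin}\\
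\int\psi\,(\rho_t-\rho_0)\diff x=-\int_0^t\!\int\omega_n\ast(\chi_na\rho_s\nabla\psi)\cdot k\ast T_n[\rho_s]\diff x\diff s .\label{eq:weakn}
\end{gather}
For $n=\infty$ these are \eqref{eq:edi} and \eqref{eq:weak}. By Lemma \ref{lem:local} below, \eqref{eq:edin} makes the right-hand side of \eqref{eq:weakn} well defined, and for $n=\infty$ it gives $\rho\in L^2_\loc([0,\infty)\times\Rd)$.

\subsection{Approximate solutions and uniform estimates}

\begin{lem}\label{lem:approx}
If $n<\infty$ and $H(\rho_0)<\infty$, then $\cS_n(\rho_0)$ is not empty.
\end{lem}

\begin{proof}
Equation \eqref{eq:weakn} is the continuity equation with velocity $v=-aU$, where $U=\chi_n\,\omega_n\ast k\ast T_n[\rho]$. The function $k_n=\omega_n\ast\omega_n\ast k$ is smooth, and $v(x)=\int\Gamma(x,y)\rho(y)\diff y$ with
\[
\Gamma(x,y)=-\chi_n(x)a(x)a(y)\big[\chi_n(y)\nabla k_n(x-y)+k_n(x-y)(\chi_nb-\nabla\chi_n)(y)\big].
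\]
Since $\Gamma\in C_c^1$, the classical theory for bounded Lipschitz interactions \cite{Dobrushin} gives a global solution $\rho_t=(X_t)_\#\rho_0$. Here $X_t$ is the flow of $v$, a $C^1$ diffeomorphism equal to the identity outside $B_{2n}$. A change of variables gives
\[
H(\rho_t)=H(\rho_0)+\int\big(V\circ X_t-V-\ln\det\nabla X_t\big)\rho_0\diff x .
\]
We differentiate and use $\nabla a=a(\nabla V-b)$:
\[
\frac{\diff}{\diff t}H(\rho_t)=\int(\nabla V\cdot v-\divv v)\rho_t\diff x=\int(\divv U-b\cdot U)\,a\rho_t\diff x=-\|T_n[\rho_t]\|_k^2 .
\]
This proves \eqref{eq:edin}. The curve is narrowly continuous and stays in a sublevel set of $H$, so it is weakly continuous in $L^1$.
\end{proof}

\begin{lem}[local $L^2$ estimate]\label{lem:local}
For each $R\geq1$ there is $C_R$ such that, for all probability densities $\rho$ and all $R+d+1\leq n\leq\infty$,
\[
\|\omega_n\ast(a\rho)\|_{L^2(B_R)}\leq C_R\big(1+\|T_n[\rho]\|_{H^{-1}}\big).
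\]
\end{lem}

\begin{proof}
Let $g=\omega_n\ast(a\rho)$ and $F=-\omega_n\ast(ba\rho)$. On $B_{R+d}$ we have $\nabla g=T_n[\rho]+F$. Since $\rho\geq0$, we also have $|F|\leq Cg$ there, and $\|g\|_{L^1(B_{R+d})}\leq C$.

Let $\mathcal K$ be the fundamental solution of $1-\Delta$. Both $\mathcal K$ and $\nabla\mathcal K$ belong to $L^{2d/(2d-1)}(\Rd)$, see \cite[Appendix B]{CSW}. Let $R\leq r\leq R+d-1$ and take $\zeta\in C_c^\infty(B_{r+1})$ equal to one on $B_r$. Then
\[
\zeta g=\mathcal K\ast(\zeta g)-\divv\Big(\mathcal K\ast\big(\zeta\,T_n[\rho]+\zeta F+g\nabla\zeta\big)\Big).
\]
The term containing $T_n[\rho]$ is bounded in $L^2$ by $C\|T_n[\rho]\|_{H^{-1}}$. Young's inequality for the other terms gives
\[
\|g\|_{L^q(B_r)}\leq C\big(\|g\|_{L^p(B_{r+1})}+\|T_n[\rho]\|_{H^{-1}}\big)\qquad\text{if }p\geq1,\quad\frac1q=\frac1p-\frac1{2d}\geq\frac12 .
\]
Starting from $p=1$, we reach $q=2$ and $r=R$ in $d$ steps.
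\end{proof}

\subsection{Passing to the limit}

\begin{lem}[compactness]\label{lem:compact}
Let $H(\rho_0)<\infty$ and $\rho^j\in\cS_{n_j}(\rho_0)$, where $n_j\to\infty$ and the value $n_j=\infty$ is allowed. There are a subsequence and $\rho\in\cS_\infty(\rho_0)$ such that $\rho^j_{t_j}\rightharpoonup\rho_t$ in $L^1(\Rd)$ whenever $t_j\to t$.
\end{lem}

\begin{proof}
By \eqref{eq:edin}, the sequence $T^j:=T_{n_j}[\rho^j]$ is bounded in $L^2(0,\infty;H^{-1})$. Fix $\psi\in C_c^\infty(\Rd)$ and $\tau>0$. For large $j$ we have $\chi_{n_j}=1$ on the support of $\psi$. By Lemma \ref{lem:local}, the fields $J^j_t:=\omega_{n_j}\ast(a\rho^j_t\nabla\psi)$ then satisfy
\begin{equation}\label{eq:J}
\|J^j_t\|_{L^1}\leq C,\qquad\|J^j_t\|\leq C\big(1+\|T^j_t\|_{H^{-1}}\big).
\end{equation}

\step{Equicontinuity.} Choose $p<2$ admissible in \eqref{eq:sob} and put $\vartheta=2-2/p<1$. Interpolating between the two bounds in \eqref{eq:J}, we get
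\[
\Big|\int J^j_t\cdot k\ast T^j_t\diff x\Big|\leq C\|J^j_t\|_{L^p}\|T^j_t\|_{H^{-1}}\leq C\big(1+\|T^j_t\|_{H^{-1}}\big)^{1+\vartheta}.
\]
The right-hand side is bounded in $L^{2/(1+\vartheta)}(0,\tau)$, and this exponent exceeds one. By \eqref{eq:weakn}, the functions $t\mapsto\int\psi\rho^j_t\diff x$ are equicontinuous on $[0,\tau]$.

All the densities lie in the weakly compact set $\{H\leq H(\rho_0)\}$, whose topology is determined by countably many test functions. The Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence and a weakly continuous limit $\rho$ with the stated convergence.

\step{The dissipation.} For $\Psi\in C_c^\infty(\Rd;\Rd)$ and large $j$,
\[
\langle T^j_t,\Psi\rangle=\int a\rho^j_t\,D^*(\omega_{n_j}\ast\Psi)\diff x\longrightarrow\langle T[\rho_t],\Psi\rangle,
\]
with a bound uniform in $t$. Hence $T^j\rightharpoonup T[\rho]$ in $L^2(0,\infty;H^{-1})$ and $k\ast T^j\rightharpoonup k\ast T[\rho]$ in $L^2(0,\infty;H^1)$. Lower semicontinuity gives \eqref{eq:edi}.

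\step{The nonlinear term.} The Fourier transforms $\hat J^j_t(\xi)$ are uniformly bounded and converge pointwise to that of $a\rho_t\nabla\psi$. By \eqref{eq:J}, $J^j$ is bounded in $L^2((0,\tau)\times\Rd)$. We use dominated convergence for $|\xi|\leq N$ and this bound for $|\xi|>N$, and then let $N\to\infty$. This shows that $J^j\to a\rho\nabla\psi$ strongly in $L^2(0,\tau;H^{-1})$. We can therefore pass to the limit in \eqref{eq:weakn} and obtain \eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
By Lemmas \ref{lem:approx} and \ref{lem:compact}, $\cS_\infty(\rho_0)$ is nonempty whenever $H(\rho_0)<\infty$. It remains to select a curve with the claimed decay. Note that solutions can be concatenated: following $\rho\in\cS_\infty(\rho_0)$ until time $\tau$, and then any $\sigma\in\cS_\infty(\rho_\tau)$, gives an element of $\cS_\infty(\rho_0)$.

Fix $\delta>0$. Let $\mathcal T_\delta$ be the set of $\tau\geq0$ for which some $\rho\in\cS_\infty(\rho_0)$ satisfies
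\begin{equation}\label{eq:select}
H(\rho_\tau)\leq y(\tau)\qquad\text{and}\qquad H(\rho_t)\leq y\big((t-\delta)_+\big)\quad\forall t\in[0,\tau].
\end{equation}
This set contains $0$. Suppose that $\tau:=\sup\mathcal T_\delta$ is finite. By Lemma \ref{lem:compact} and the lower semicontinuity of $H$, some $\rho\in\cS_\infty(\rho_0)$ satisfies \eqref{eq:select} for this $\tau$. Take any $\sigma\in\cS_\infty(\rho_\tau)$.

There is $s\in(0,\delta]$ with $H(\sigma_s)\leq y(\tau+s)$. Otherwise \eqref{eq:edi} and \eqref{eq:SLSIa} would give
\[
y(\tau+\delta)<H(\sigma_\delta)\leq y(\tau)-\lambda\int_0^\delta y(\tau+s)^\alpha\diff s=y(\tau+\delta).
\]
Moreover, $H(\sigma_r)\leq y(\tau)\leq y((\tau+r-\delta)_+)$ for $0\leq r\leq s$. Concatenating $\rho$ and $\sigma$ shows that $\tau+s\in\mathcal T_\delta$, a contradiction.

Thus $\mathcal T_\delta$ is unbounded. For each $j\in\N$ we can choose $\rho^j\in\cS_\infty(\rho_0)$ with $H(\rho^j_t)\leq y((t-1/j)_+)$ on $[0,j]$. Any limit provided by Lemma \ref{lem:compact} satisfies $H(\rho_t)\leq y(t)$ for all $t\geq0$. \qed

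\section{Obstructions and Polynomial Weights}\label{sec:fail}

For $f\in C_c^\infty(\Rd)$ with $|f|\leq\frac12$, let $\mathcal I(f)$ denote the dissipation of the density $\rho^f$ from Lemma \ref{lem:var}. It is obtained by putting $\nabla h=\nabla f$ in \eqref{eq:diss}. By \eqref{eq:quarter}, the inequality \eqref{eq:SLSIa} implies
\begin{equation}\label{eq:test}
\Var(f)^\alpha\leq C\,\mathcal I(f).
\end{equation}
We contradict \eqref{eq:test} in each case of Theorem \ref{thm:fail}.

\subsection{Proof of Theorem \ref{thm:fail}, Cases \ref{N1} and \ref{N2}}
We use the wave packets $f_\eta(x)=\varphi(x)\cos(\eta\cdot x)$, whose gradient is the real part of $e^{i\eta\cdot x}(i\eta\varphi+\nabla\varphi)$. By the Riemann-Lebesgue lemma, $\Var(f_\eta)\to\frac12\int\varphi^2\rho_\infty\diff x>0$ as $|\eta|\to\infty$. It is therefore enough to prove
\begin{equation}\label{eq:liminf}
\liminf_{|\eta|\to\infty}\mathcal I(f_\eta)=0 .
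\end{equation}

\step{Case \ref{N1}.} Put $\Psi=|\widehat{w\varphi}|^2+|\widehat{w\nabla\varphi}|^2$. Since $w\in C^1$, we have $\int(1+|\zeta|^2)\Psi(\zeta)\diff\zeta<\infty$. For $|\eta|\geq1$,
\[
\mathcal I(f_\eta)=\|w\nabla f_\eta\|_k^2\leq C|\eta|^2\int\Psi(\xi-\eta)\,\hat k(\diff\xi).
\]
Let $R\geq1$ and average this over $2R\leq|\eta|\leq3R$. If $|\xi|\notin[R,4R]$, then $\zeta=\xi-\eta$ satisfies $|\zeta|\geq R$. Hence the average is at most
\[
CR^{2-d}\,\hat k\big(\{R\leq|\xi|\leq4R\}\big)\int\Psi\diff\zeta+CR^{2-d}\int_{|\zeta|\geq R}\Psi(\zeta)\,\hat k(\zeta+B_{4R})\diff\zeta .
\]
The first term tends to zero along a sequence $R\to\infty$, by assumption. Since $\hat k(\zeta+B_{4R})\leq CR^d$, the second is at most $C\int_{|\zeta|\geq R}|\zeta|^2\Psi\diff\zeta$, which tends to zero. This proves \eqref{eq:liminf}.

\step{Case \ref{N2}.} The reproducing kernel Hilbert space of a continuous kernel is separable. An orthonormal basis gives $K(x,y)=\sum_je_j(x)e_j(y)$, and $\sum_j|e_j(x)e_j(y)|$ is locally bounded. For $|\eta|\geq1$ we deduce
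\[
\mathcal I(f_\eta)=\sum_j\Big|\int e_j\rho_\infty\nabla f_\eta\diff x\Big|^2\leq2|\eta|^2\Psi(\eta),\qquad\Psi:=\sum_j\Big(|\widehat{e_j\rho_\infty\varphi}|^2+|\widehat{e_j\rho_\infty\nabla\varphi}|^2\Big).
\]
By the Plancherel theorem,
\[
\int\Psi\diff\eta=(2\pi)^d\int K(x,x)\,\rho_\infty^2\,\big(\varphi^2+|\nabla\varphi|^2\big)\diff x<\infty .
\]
For $d\geq2$ the function $|\eta|^{-2}$ is not integrable at infinity, so \eqref{eq:liminf} follows. \qed

\begin{rem}
If $k$ is continuous and positive definite, then $\hat k$ is a finite measure, and \ref{N1} applies for $d\geq2$. If $d=1$ and $k\in C^1$, then $k'(0)=0$ because $k$ is even. The usual tail bound for characteristic functions gives
\[
\hat k\big(\{|\xi|\geq R\}\big)\leq CR\int_0^{2/R}\big(k(0)-k(x)\big)\diff x=o(1/R),
\]
so \ref{N1} applies again.
\end{rem}

\subsection{Proof of Theorem \ref{thm:fail}, Case \ref{N3}}
Fix $\varepsilon>0$. Since $V$ is continuous and $Z<\infty$, for every large $n$ there is $x_n$ with $V(x_n)=n$. Define $r_n$ by $1/r_n=C_\varepsilon(1+e^{\varepsilon(n+1)})$. Then $|\nabla V|\leq1/r_n$ wherever $V\leq n+1$, and so $|V-n|\leq1$ on $x_n+B_{r_n}$.

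Let $f=\varphi((x-x_n)/r_n)$. By \eqref{eq:bump}, $\Var(f)\geq ce^{-n}r_n^d$ for large $n$. If $k\in L^r$, we apply Young's inequality with $\frac2p+\frac1r=2$. If $\hat k$ is bounded, we apply the Plancherel theorem and take $p=2$. In both cases
\[
\mathcal I(f)\leq C\|a\rho_\infty\nabla f\|_{L^p}^2\leq Ce^{-2(1-\vartheta)n}r_n^{-2}.
\]
Letting $n\to\infty$ in \eqref{eq:test} forces $\alpha(1+d\varepsilon)\geq2(1-\vartheta)-2\varepsilon$. This is false for small $\varepsilon$. \qed

\subsection{Proof of Theorem \ref{thm:fail}, Case \ref{N4}}
The potential \eqref{eq:valley} has a sequence of valleys whose width is much smaller than their length. The $H^{-1}$ norm of a function concentrated in such a valley is unusually small.

The series in \eqref{eq:valley} converges locally uniformly on $\mathbb C^d$, so $V$ is smooth. It is a positive combination of exponentials of linear functions, so its logarithm is convex by H\"older's inequality. Hence $\nabla^2V\geq\Id$.

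Let $t=t_n$, $z=(t,0,\dots,0)$ and $E=z+B_{1/t}$. The constants below do not depend on $n$. We write the series as
\[
e^{x_1^2}\sum_{j\geq1}e^{-(x_1-t_j)^2}\cosh\big(t_j^{3/2}x_2\big).
\]
For $x\in E$ and $j\neq n$ we have $|x_1-t_j|\geq\frac34\max\{t_j,t\}-1\geq t_j/2$. These terms therefore contribute at most $\sum_je^{-t_j^2/4+t_j^{3/2}}<\infty$ to the sum. The term $j=n$ is comparable to $e^{t^{3/2}|x_2|}\geq1$. Also $\frac12|x|^2+x_1^2=\frac32t^2+O(1)$ on $E$. Consequently
\[
C^{-1}\leq\rho_\infty(x)\,e^{\frac32t^2+t^{3/2}|x_2|}\leq C\qquad\text{on }E .
\]

Take $f=\varphi(t(x-z))$. Choose $s$ with $\frac2{2d+1}<s<\frac1d$, and put $\frac1p=\frac12+s$. Recall that $w^2=\rho_\infty/Z$. By \eqref{eq:bump} and \eqref{eq:sob}, for large $n$,
\[
\Var(f)\geq c\,e^{-\frac32t^2}\,t^{-(d+\frac12)},\qquad\mathcal I(f)\leq C\|w\nabla f\|_{L^p}^2\leq C\,t^2e^{-\frac32t^2}\,t^{-\frac2p(d+\frac12)} .
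\]
Hence $\mathcal I(f)/\Var(f)\leq Ct^{2-(2d+1)s}\to0$ as $n\to\infty$, which contradicts \eqref{eq:test}. \qed

\subsection{Proof of Theorem \ref{thm:poly}}
The kernel has the form \eqref{eq:ansatz} with $W=|x|^2-2\beta\ln\jx$, and $T[\rho]=a(\nabla\rho+x\rho)$. We write $\gamma=\rho_\infty$ for the standard Gaussian density and $\DD$ for the square root of $\DD^2(\rho||\gamma)$.

\step{Necessity.} Case \ref{N3} gives $\alpha\geq2$. If $\rho$ is the centered Gaussian with covariance $R^2\Id$ and $R$ is large, then
\[
\KL(\rho||\gamma)\geq cR^2,\qquad\DD^2\leq C\|T[\rho]\|^2\leq CR^{2\beta+2-d}.
\]
This forces $\beta\geq\alpha-1+\frac d2$. Finally, let $\rho$ be proportional to $\jx^{-d-2}/\ln(1+\jx)$, a logarithmic modification of the example in \cite[Section 5.2]{CSW}. Then $\rho\ln\rho$ is integrable and the second moment is infinite, so $\KL(\rho||\gamma)=\infty$. On the other hand, $T[\rho]\in L^2$ if $\beta\leq1+\frac d2$.

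\step{Two estimates.} From now on we assume the three conditions and $\DD<\infty$. Constants do not depend on $\rho$. The Hessian of $W$ is bounded, and $e^{-W}$ satisfies a Poincar\'e inequality by Lemma \ref{lem:hardy} with $p=1$. Lemma \ref{lem:split} therefore gives $\tau\in\R$ with $\|a(\rho-\tau\gamma)\|\leq C\DD$. Since $1/a\in L^2$, we get $|1-\tau|=|\int(\rho-\tau\gamma)\diff x|\leq C\DD$. Hence
\begin{equation}\label{eq:polyL2}
\|a(\rho-\gamma)\|\leq C\DD .
\end{equation}
Next, every $F\in C_c^1(\Rd;\Rd)$ satisfies
\begin{equation}\label{eq:stein}
\int(x\cdot F-\divv F)\rho\diff x=\Big\langle T[\rho],\frac Fa\Big\rangle\leq C\DD\,\Big\|\frac{|F|+|\nabla F|}a\Big\| .
\end{equation}
Because $\beta>1+\frac d2$, we have $\jx/a\in L^2$. Taking $F=x\chi_R$ and letting $R\to\infty$ shows that $\rho$ has a finite second moment. By a cutoff and dominated convergence, \eqref{eq:stein} then extends to all $C^1$ fields with $|F|+|\nabla F|=O(\jx)$.

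\step{Large dissipation.} Let $\DD\geq1$ and $R=\DD^{1/\alpha}$. We apply \eqref{eq:stein} to $F=x(1-\chi_R)$ and use $1+\frac d2-\beta\leq2-\alpha$:
\[
\int|x|^2\rho\diff x\leq CR^2+C\DD R^{1+\frac d2-\beta}\leq C\DD^{2/\alpha}.
\]
By Jensen's inequality and \eqref{eq:polyL2}, $\int\rho\ln\rho\diff x\leq\ln\|\rho\|^2\leq C+2\ln\DD$. Adding these bounds gives $\KL(\rho||\gamma)\leq C\DD^{2/\alpha}$.

\step{Small dissipation.} If $\DD=0$, then $\rho=\gamma$ by \eqref{eq:polyL2}. Let $0<\DD<1$. We compare $\rho$ with a Gaussian to which a small polynomial tail is added. Put $\nu=\DD\,a^{-2}$, $\sigma=\gamma+\nu$ and $\psi=\ln(1+\nu/\gamma)$. Then
\[
\KL(\rho||\gamma)=\int\rho\ln\frac\rho\sigma\diff x+\int\psi\rho\diff x .
\]
For the first integral we use $\ln r\leq r-1$, $\int(\rho-\sigma)\diff x\leq0$ and \eqref{eq:polyL2}:
\[
\int\rho\ln\frac\rho\sigma\diff x\leq\int\frac{(\rho-\sigma)^2}\sigma\diff x\leq2\int\frac{(\rho-\gamma)^2}\nu\diff x+2\int\nu\diff x\leq C\DD .
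\]
For the second, note that $\psi$ is smooth with derivatives of polynomial growth, and that
\[
\int\psi\gamma\diff x\leq\int\nu\diff x\leq C\DD,\qquad|\nabla\psi|\leq|\nabla\ln(\nu/\gamma)|\leq C\jx .
\]
Let $P_t\psi(x)=\E\,\psi(Y_t)$ be the Ornstein-Uhlenbeck semigroup, where $Y_t=e^{-t}x+\sqrt{1-e^{-2t}}\,G$ and $G$ is a standard Gaussian vector. Its derivatives are
\[
\nabla P_t\psi=e^{-t}\,\E\,\nabla\psi(Y_t),\qquad\nabla^2P_t\psi=\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,\E\big[G\otimes\nabla\psi(Y_t)\big].
\]
So $F=\int_0^\infty\nabla P_t\psi\diff t$ satisfies $|F|+|\nabla F|\leq C\jx$, with $C$ independent of $\DD$. The equation $\partial_tP_t\psi=(\Delta-x\cdot\nabla)P_t\psi$ gives
\[
x\cdot F-\divv F=\psi-\int\psi\gamma\diff x .
\]
By \eqref{eq:stein}, $\int\psi\rho\diff x\leq C\DD$. Altogether $\KL(\rho||\gamma)\leq C\DD\leq C\DD^{2/\alpha}$, since $\alpha\geq2$. \qed

\appendix

\section{A weighted Poincar\'e inequality}\label{app}

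Inequalities of the following type are known, see \cite{BoL,CGGR}. We include a short proof.

\begin{lem}\label{lem:hardy}
Let $U\in C^1(\Rd)$ with $\mu:=e^{-U}\in L^1(\Rd)$, and let $p\geq0$. Suppose that $x\cdot\nabla U\geq d+c\jx^p$ for $|x|\geq R$, with some $c,R>0$. Then
\[
\inf_{\tau\in\R}\int|f-\tau|^2\mu\diff x\leq C\int|\nabla f|^2\jx^{2-2p}\mu\diff x\qquad\forall f\in H^1_\loc(\Rd).
\]
\end{lem}

\begin{proof}
By truncation we may assume that $f$ is bounded, and after subtracting a constant that $\int_{B_R}f\diff x=0$. The field $Y=x\jx^{-p}\mu$ satisfies $-\divv Y\geq c\mu-C\one_{B_R}$. Multiplying by $f^2\chi_n$ and integrating by parts, we obtain
\[
c\int f^2\chi_n\mu\diff x\leq C\int_{B_R}f^2\diff x+2\int|f||\nabla f|\jx^{1-p}\mu\diff x+C\int_{|x|\geq n}f^2\mu\diff x .
\]
The last term vanishes as $n\to\infty$. The first term on the right is controlled by the Poincar\'e inequality on $B_R$. The second is at most $\frac c2\int f^2\mu\diff x+\frac2c\int|\nabla f|^2\jx^{2-2p}\mu\diff x$, and the claim follows.
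\end{proof}

\end{document}
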